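\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title[Brownian polymers with singular forces]{Self-interacting Brownian motion with singular Riesz-type forces, and the three-dimensional Coulomb polymer}
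\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Brownian polymer equation $dX_t=dW_t+\int_0^tK(X_t-X_s)\,ds\,dt$ for odd kernels with a singularity of order $|x|^{-\alpha}$, in the whole subcritical range $\alpha<3$ if $d\ge4$, and up to the Coulomb singularity $\alpha=2$ if $d=3$. The regularized equations converge in probability, without counterterms and up to a positive lifetime, to a strong solution which we characterize intrinsically. This fails at $\alpha=3$. For the repulsive Coulomb force in $\R^3$ we obtain global existence and pathwise uniqueness. The proofs combine Morrey estimates for the occupation measure with a reflection argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Brief overview of the paper}
A Brownian polymer is a particle pushed by the force field of its own past trajectory. Such models go back to \cite{APP,NRW,DR}, and are described by the equation
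\begin{equation}\label{eq:sde}
 X_t=W_t+\int_0^t\!\!\int_0^rK(X_r-X_s)\,ds\,dr,
\end{equation}
where $W$ is a standard Brownian motion in $\R^d$. If $K$ is bounded and Lipschitz, Picard iteration solves \eqref{eq:sde}. Our aim is to solve it for forces of size $|x|^{-\alpha}$, such as the Coulomb force, when $d\ge3$.

Two values of $\alpha$ matter. From $\alpha=2$ on, the drift cannot be read as a Lebesgue integral: by the law of the iterated logarithm, $\int_0^r|W_r-W_s|^{-2}ds=\infty$ almost surely. The particle cannot avoid this singularity, since it carries it along. Next, the change of scale $X_t\mapsto\lambda^{-1}X_{\lambda^2t}$ acts on the kernel by
\begin{equation}\label{eq:scaling}
 K\longmapsto\lambda^3K(\lambda\,\cdot),
\end{equation}
so the equation is subcritical exactly when $\alpha<3$.

Put $\varrho(x):=\min\{|x|,1\}$. We assume that $K\in C^1(\R^d\setminus\{0\},\R^d)$ is odd, $K(0)=0$, and
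\begin{equation}\label{H}
 |K|+\varrho\,|\nabla K|\le\Lambda\varrho^{-\alpha},\qquad 2\le\alpha<3,\qquad\alpha\le d-1. \tag{H}
\end{equation}
The constant $\Lambda$ is arbitrary. Kernels with a weaker singularity satisfy \eqref{H} with $\alpha=2$.

\subsection*{Examples}
1.~The Riesz force $K(x)=c\,x|x|^{-a-1}$, of either sign, satisfies \eqref{H} for all $0\le a<3$ if $d\ge4$, and for $0\le a\le2$ if $d=3$. If $c>0$, then also $\dv K\ge0$.

2.~No gradient structure is needed. One can take $K(x)=\Omega(x/|x|)|x|^{-\alpha}$ with any odd $C^1$ map $\Omega$, for instance the divergence-free Biot--Savart kernel $e\times x/|x|^3$ in $\R^3$.

\subsection{Main contributions of the paper}
Theorem \ref{thm:local} constructs a strong solution of \eqref{eq:sde}, up to a positive lifetime, for every kernel satisfying \eqref{H}. It is the limit of every admissible regularization, and it is the only solution that respects the reflection symmetry and the restart property of the equation. If $\alpha<5/2$, a H\"older condition alone gives uniqueness. Theorem \ref{thm:global} shows that the lifetime is infinite if $\alpha=2$ and $\dv K\ge0$. In particular, Brownian motion in $\R^3$ repelled by the Coulomb field of its past exists for all times and is pathwise unique. Proposition \ref{prop:critical} shows that the condition $\alpha<3$ cannot be relaxed to $\alpha\le3$.

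We do not treat the range $2<\alpha<3$ in dimension three. We also leave open global existence for repulsive forces with $\alpha>2$, and whether attraction makes the lifetime finite.

\subsection{Our approach}
1.~The force created before a time $u$ is a Riesz-type potential of the occupation measure, and this measure satisfies a Morrey condition. Splitting the potential by scales, in the manner of Hedberg and Adams \cite{Hedberg,Adams}, we show that the force has small energy along the trajectory just after $u$. The required Krylov estimate holds for any adapted perturbation of $W$ with bounded H\"older norm of order greater than $1/2$. We obtain it by iterating the freezing argument of \cite{FP,Romito}.

2.~After time $u$, the process is a new polymer, without a past, driven by $W$ plus the integral of this force. The new polymer is an odd function of its driving path. By Girsanov's theorem, every bounded odd functional of it is therefore almost centered given the past. This replaces the computation of the divergent terms of a perturbation series, whose number is unbounded as $\alpha\uparrow3$. Sums of such functionals are split into a martingale and conditional means, as in stochastic sewing \cite{Le}. Separating self-interactions by dyadic time blocks is classical for the Edwards model \cite{Westwater}.

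3.~To compare two solutions we estimate the linearized equation in an $L^1$-based scale of oscillations. This uses Young's telescoping argument and an averaging estimate of Davie's type \cite{Davie,CG}. Global existence comes from Nash's heat kernel bound \cite{FS} for the field of the distant past.

\subsection{Literature on Brownian polymers and singular SDEs}
Most work on \eqref{eq:sde} concerns long-time behaviour for locally bounded kernels; see \cite{DR,CLJ,Raimond} and, for smooth repulsion in a stationary environment, \cite{TTV,HTV}.

The closest result is due to Giles and Gr\"afner \cite{GG}. They construct the one-dimensional polymer for singular positive definite potentials, including the Dirac mass, as a limit in law. Their method of energy solutions requires an additional random drift whose law is absolutely continuous with respect to a Gaussian invariant measure, and they point out that it does not cover the equation without this drift. We do not treat their kernels. To our knowledge, \eqref{eq:sde} had not been solved in dimension $d\ge3$ for any singularity of order $\alpha\ge2$.

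The theory of SDEs with Lebesgue, Kato or Morrey class drifts \cite{KR,BC,Kinz} deals with a prescribed vector field. Singular interactions with the past of \emph{other} particles are studied in \cite{FT}. The Edwards measure \cite{Westwater} and the Coulomb polyelectrolyte model \cite{LM} are Gibbs measures on paths, and are different from the dynamics \eqref{eq:sde}.

\subsection*{Notations}
\begin{itemize}[leftmargin=1.5em]
\item $W$ is a Brownian motion for a filtration $(\F_t)$ satisfying the usual conditions, and $\E_u=\E[\,\cdot\mid\F_u]$. Its law is $\WW$, its semigroup is $P_t$, and its transition density is $p_t$.
\item $\gamma:=3-\alpha\in(0,1]$, $\theta_*:=(1+\gamma)/2$, and $\psi_\delta:=\varrho^{-\alpha}(\varrho+\delta)^{-1}$ for $0<\delta\le1$.
\item For a path $x$, put $x_{s,t}=x_t-x_s$ and $x^\tau=x_{\cdot\wedge\tau}$. Its oscillation, total variation and $\theta$-H\"older seminorm on $I$ are $\osc_Ix$, $\Var_Ix$ and $[x]_{\theta,I}$.
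\item $\D_n$ is the set of dyadic intervals of length $2^{-n}$ in $[0,1]$, and $\lfloor r\rfloor_n=2^{-n}\lfloor2^nr\rfloor$. We write $J<I$ if $\max J\le\min I$, and $\hat I$ for the dyadic parent of $I$.
\item $\mu_J=\int_J\delta_{X_s}ds$ is the occupation measure, and $\mu_u=\mu_{[0,u]}$. For $0<\eta<1$ we use the Morrey norm
\[
 \|\mu\|_\eta:=\mu(\R^d)+\sup_{y\in\R^d,\ \rho>0}\rho^{\eta-2}\mu(B_\rho(y)).
\]
\item Constants may depend on $d,\Lambda$, on the exponents, and on the number $N$ introduced below. They do not depend otherwise on the kernel, the process or the stopping time. A family of random variables is \emph{moderate} if it is bounded in every $L^p$, $p<\infty$. An event depending on a scale $h\in\{2^{-n}\}$ holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(h^p)$ for every $p$. We often use the following union bound. If, for each $h$, $\xi_h$ is the maximum of polynomially many (in $1/h$) members of a moderate family, then for every $\eta>0$ we have $\xi_h\le h^{-\eta}$ w.o.p., and $\sup_hh^\eta\xi_h$ is moderate.
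\end{itemize}

\section{Main results}

\subsection{Regularization of the kernel}
A kernel is \emph{regular} if it satisfies \eqref{H} and belongs to $C_b^1(\R^d)$.

\begin{definition}
An \emph{admissible regularization} of $K$ is a sequence of regular kernels $K_j$ that satisfy \eqref{H} with a common constant and converge to $K$ almost everywhere.
\end{definition}

Let $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$ be an even nonnegative mollifier supported in $B_\delta$, $\delta\le1$. Then
\begin{gather}
 |K(x)-K(y)|\le C\delta\,(\psi_\delta(x)+\psi_\delta(y))\qquad\text{if }|x-y|\le2\delta,\label{eq:diff}\\
 |\nabla^i(K*\varphi_\delta)|\le C(\varrho+\delta)^{-\alpha-i}\quad(i=0,1),\qquad|K-K*\varphi_\delta|\le C\delta\psi_\delta.\label{eq:moll}
\end{gather}
For $|x|\ge4\delta$ these follow directly from \eqref{H}. For $|x|<4\delta$, use $\int_{B_{5\delta}}|K|\le C\delta^{d-\alpha}$ and $\varrho^{-\alpha}\le7\delta\psi_\delta$ on $B_{6\delta}$. In particular, $K*\varphi_{1/j}$ is an admissible regularization.

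\subsection{Solutions of the polymer equation}
Put
\[
 F_K(x)_t:=\int_0^t\!\!\int_0^rK(x_{s,r})\,ds\,dr,\qquad F_{K,n}(x)_t:=\int_0^t\!\!\int_0^{\lfloor r\rfloor_n}K(x_{s,r})\,ds\,dr.
\]
We read the integral in \eqref{eq:sde} as the principal value $\lim_nF_{K,n}(X)$. Convergence \emph{locally on $[0,\zeta)$} means uniform convergence in probability on $[0,\tau]$, for each bounded stopping time $\tau<\zeta$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:sde} consists of a stopping time $\zeta>0$ and an adapted process $X=W+A$ on $[0,\zeta)$ such that:
\begin{enumerate}
\item $A$ is locally H\"older continuous on $[0,\zeta)$ with some deterministic exponent $\theta_0>1/2$;
\item the integrals $F_{K,n}(X)$ converge absolutely, and $F_{K,n}(X)\to A$ locally on $[0,\zeta)$;
\item on $\{\zeta<\infty\}$ we have $[A]_{\theta,[0,t]}\to\infty$ as $t\uparrow\zeta$, for every $\theta>1/2$.
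\end{enumerate}
\end{definition}

Condition (iii) says that the solution is maximal. For $1/2<\theta<\theta_0$ the function $t\mapsto[A]_{\theta,[0,t]}$ is continuous and vanishes at $0$. Hence the stopping times
\[
 \tau_N(X):=N\wedge\inf\{t<\zeta:[A]_{\theta,[0,t]}\ge N\}
\]
satisfy $0<\tau_N(X)<\zeta$ and increase to $\zeta$.

\begin{definition}
A solution is \emph{symmetric} if there is a Borel map $(w,t)\mapsto\Phi(w)_t\in\R^d$, odd in the continuous path $w$ and depending only on $w|_{[0,t]}$, such that for every dyadic rational $u\ge0$, almost surely,
\begin{equation}\label{eq:restart}
 X_{u,u+t}=\Phi(V^{(u)})_t\quad\text{for }u+t<\zeta,\qquad V^{(u)}_t:=W_{u,u+t}+\int_u^{u+t}K*\mu_u(X_r)\,dr.
\end{equation}
\end{definition}

Taking $u=0$ gives $X=\Phi(W)$, so a symmetric solution is strong. For regular $K$, the equation $x=w+F_K(x)$ has a unique solution $x=\Phi_K(w)$ for every continuous $w$. By uniqueness, $\Phi_K$ is odd and \eqref{eq:restart} holds. Thus $\Phi_K(W)$ is a symmetric solution with $\zeta=\infty$.

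\begin{theorem}[Strong well-posedness]\label{thm:local}
Assume \eqref{H}.
\begin{enumerate}
\item Equation \eqref{eq:sde} has exactly one symmetric solution $(X,\zeta)$. The process $X-W$ is locally H\"older continuous on $[0,\zeta)$ with every exponent less than $\theta_*=2-\alpha/2$.
\item For every admissible regularization, $\Phi_{K_j}(W)\to X$ locally on $[0,\zeta)$.
\item If $\alpha<5/2$, every solution with $\theta_0>(\alpha-1)/2$ coincides with $(X,\zeta)$. In particular, for $\alpha=2$ pathwise uniqueness holds among all solutions.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global existence]\label{thm:global}
Assume \eqref{H} with $\alpha=2$, and $\dv K\ge0$ in the sense of distributions on $\R^d$. Then $\zeta=\infty$ almost surely. In particular, for $d=3$ and $K(x)=c\,x/|x|^3$ with any $c>0$, equation \eqref{eq:sde} has a pathwise unique solution, which is strong and global.
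\end{theorem}

\section{Counterexample at the critical exponent}

Definition \ref{def:sol} also makes sense for the following kernel, which is the Coulomb force if $d=4$.

\begin{proposition}\label{prop:critical}
Let $d\ge4$ and $K(x)=c\,x/|x|^4$, $c\ne0$. There is no solution $(X,\zeta)$ such that $\Phi_{K*\varphi_\eps}(W)\to X$ locally on $[0,\zeta)$ as $\eps\downarrow0$.
\end{proposition}

\begin{proof}
Suppose there is one, and write $\Phi_{K*\varphi_\eps}(W)=W+A^\eps$. By \eqref{eq:scaling}, $A^{\eps/\lambda}$ has the law of $\lambda^{-1}A^\eps_{\lambda^2\cdot}$. Fix $T,\delta>0$. Since $|A_t|\le t^\theta$ up to $\tau_1(X)$, with $\theta>1/2$, for small $\lambda$ we get
\[
 \limsup_{\eps\downarrow0}\PP\Big(\sup_{[0,T]}|A^\eps|>\delta\Big)=\limsup_{\eps\downarrow0}\PP\Big(\sup_{[0,\lambda^2T]}|A^\eps|>\lambda\delta\Big)\le\PP(\tau_1(X)<\lambda^2T).
\]
Letting $\lambda\downarrow0$ gives $A=0$. Hence $\zeta=\infty$ and $F_{K,n}(W)_1\to0$ in probability.

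Now $F_{K,n+1}(W)_1-F_{K,n}(W)_1$ is $2^{-n/2}$ times a sum of $2^n$ independent copies of the symmetric random vector $\xi=\int_{1/2}^1\int_0^{1/2}K(W_{s,r})\,ds\,dr$. Taking characteristic functions, we find $2^n\E[1-\cos(2^{-n/2}z\cdot\xi)]\to0$ for all $z$. By Fatou's lemma, $\xi=0$. But $\E[|K(W_{s,r})||W_1|]\le C(r-s)^{-3/2}$, so Fubini's theorem and independence of increments give
\[
 \E[\xi\cdot W_1]=c\int_{1/2}^1\int_0^{1/2}\E|W_{s,r}|^{-2}\,ds\,dr\ne0.\qedhere
\]
\end{proof}

\section{Krylov estimates from the Morrey norm of the occupation measure}

From now on we assume \eqref{H}, and fix $\theta\in(1/2,\theta_*)$ and $N\ge1$. We work on the time interval $[0,1]$. The scaling \eqref{eq:scaling} with $\lambda=2^k$ only changes $\Lambda$, so the estimates extend to every bounded interval.

A process $X=W+A$ is \emph{tame} if $A$ is adapted, $A_0=0$, and $[A]_{\theta,[0,1]}\le N$ almost surely. It need not solve an equation. In the next three lemmas $X$ is tame, $I=[u,u+h]$, and
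\begin{equation}\label{eq:short}
 Nh^{\theta-1/2}\le\eps_0 .
\end{equation}
The constants in these lemmas depend on $N$ only through $\eps_0$. Until Section \ref{sec:global} we take $\eps_0=N$.

\begin{lemma}[Krylov estimate]\label{lem:krylov}
The function $f$ and the finite measure $\mu$ below may be random and $\F_u$-measurable.
\begin{enumerate}
\item If $f\ge0$, then $\E_uf(X_{u+h})\le C\|P_hf\|_\infty$.
\item If $\phi$ is continuous, $|\phi|\le\one_{B_\rho}$, $\int\phi=0$ and $\rho^2\le h$, then
\[
 |\E_u\,\phi*\mu(X_{u+h})|\le C(\rho/\sqrt h)^{\theta-1/2}\|P_h(\one_{B_\rho}*\mu)\|_\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the conditional law of $(W,A)$ given $\F_u$, we may take $f$, $\mu$ and $X_u$ deterministic. Put $t=u+h$. For $\ell=2^{-k}h$, $k\ge0$, let $\eps_\ell=N\ell^{\theta-1/2}$ and
\[
 \Pi_\ell(f):=\sup_y\E P_\ell|f|(X_{t-\ell}+y).
\]
The increment $z$ of $A$ over $[t-\ell,t-\ell/2]$ satisfies $|z|\le\eps_\ell\sqrt\ell$, so $|p_{\ell/2}(\cdot+z)-p_{\ell/2}|\le C\eps_\ell\,p_\ell$. We remove this increment and integrate out that of $W$. For bounded $f$ this gives
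\begin{equation}\label{eq:freeze}
 \big|\E P_{\ell/2}f(X_{t-\ell/2}+y)-\E P_\ell f(X_{t-\ell}+y)\big|\le C\eps_\ell\,\E P_{3\ell/2}|f|(X_{t-\ell}+y)\le C\eps_\ell\Pi_\ell(f),
\end{equation}
because $P_{3\ell/2}|f|$ is an average of translates of $P_\ell|f|$. Thus $\Pi_{\ell/2}\le(1+C\eps_\ell)\Pi_\ell$. Since $\sum_\ell\eps_\ell\le C$, we obtain $\Pi_\ell(f)\le C\|P_h|f|\|_\infty$. Letting $\ell\to0$ proves (i) for bounded continuous $f$. In particular, $X_t$ has a density. So (i) extends to bounded $f$, through $P_\delta f\to f$ a.e., and then to all $f\ge0$.

For (ii), put $f=\phi*\mu$ and $\bar f=\one_{B_\rho}*\mu$. As $\phi$ has mean zero, $|P_\ell f|\le C\rho\ell^{-1/2}P_{2\ell}\bar f$ for $\ell\ge\rho^2$. Summing \eqref{eq:freeze} over the scales $\ell,\ell/2,\dots$, we get $|\E f(X_t)|\le C(\eps_\ell+\rho\ell^{-1/2})\|P_h\bar f\|_\infty$. Choose $\ell\in[\rho\sqrt h,2\rho\sqrt h)$.
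\end{proof}

Iterated conditioning in (i) gives the usual Kac--Khas'minskii bound: for $\F_u$-measurable $f\ge0$,
\begin{equation}\label{eq:kac}
 \E_u\Big(\int_If(X_t)\,dt\Big)^k\le k!\,\Big(C\int_0^h\|P_tf\|_\infty\,dt\Big)^k,\qquad k\ge1.
\end{equation}

\begin{lemma}[Morrey bound]\label{lem:morrey}
For every $\eta\in(0,1)$, the norm $\|\mu_I\|_\eta$ is moderate.
\end{lemma}

\begin{proof}
Since $d\ge3$, \eqref{eq:kac} gives $\E\mu_I(B_{2\rho}(X_u+y))^{2k}\le C_k\rho^{4k}$. Let $\rho\le1$. Every ball of radius $\rho$ lies in one of these balls with $y\in\rho d^{-1/2}\mathbb Z^d$. By the Cauchy--Schwarz inequality,
\[
 \E\sup_z\mu_I(B_\rho(z))^k\le C_k\rho^{2k}\sum_y\PP(\osc_IX\ge|y|-2)^{1/2}\le C_k\rho^{2k-d}.
\]
Take $k>d/\eta$, multiply by $\rho^{(\eta-2)k}$ and sum over dyadic $\rho\le1$. For $\rho>1$, use $\mu_I(\R^d)\le1$.
\end{proof}

\begin{lemma}[Potentials of Morrey measures]\label{lem:potential}
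Let $\mu$ be an $\F_u$-measurable measure, $0<\eta<\gamma/2$ and $0<\delta\le1$. There is a moderate $\xi$ such that
\[
 \|\varrho^{-\alpha}*\mu(X)\|_{L^2(I)}\le\xi\|\mu\|_\eta\,h^{(\gamma-\eta)/2},\qquad\int_I\psi_\delta*\mu(X_t)\,dt\le\xi\|\mu\|_\eta\,\delta^{-\eta}h^{\gamma/2}.
\]
\end{lemma}

\begin{proof}
Normalize $\|\mu\|_\eta=1$ and put $f_\rho=\one_{B_\rho}*\mu\le\rho^{2-\eta}$. For $t\ge\rho^2$ we have $P_tf_\rho\le C\rho^dP_{2t}\mu\le C\rho^dt^{(2-\eta-d)/2}$. Since $d-2\ge\alpha-1$, it follows that
\begin{equation}\label{eq:Pf}
 \|P_tf_\rho\|_\infty\le C\rho^{2-\eta}\min\{1,\rho/\sqrt t\}^{\alpha-1},\qquad t>0.
\end{equation}
By \eqref{eq:kac}, the $L^p(\PP)$ norm of $\int_If_\rho(X_t)dt$ is at most $C_p\rho^{-\eta}\min\{\rho^2h,\rho^{\alpha+1}h^{\gamma/2}\}$. With sums over dyadic $\rho\le1$,
\[
 \varrho^{-\alpha}*\mu\le1+C\sum\rho^{-\alpha}f_\rho,\qquad\psi_\delta*\mu\le1+C\sum\rho^{-\alpha}(\rho+\delta)^{-1}f_\rho .
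\]
Use Minkowski's inequality and $f_\rho^2\le\rho^{2-\eta}f_\rho$. The two assertions then follow from
\[
 \sum\rho^{-\eta}\min\{\rho^{\gamma-1}h^{1/2},\rho^{\gamma/2}h^{\gamma/4}\}\le Ch^{(\gamma-\eta)/2},\qquad\sum\frac{\rho^{1-\eta}}{\rho+\delta}\le C\delta^{-\eta},
\]
which are obtained by splitting the sums at $\rho=\sqrt h$ and at $\rho=\delta$.
\end{proof}

\begin{corollary}[The force of the past]\label{cor:past}
Let $X,Y,X^j$ be tame, and let $I=[u,u+h]$ denote a dyadic interval.
\begin{enumerate}
\item For $0<\kappa<\gamma/2$ there is a moderate $M$ such that $\|\varrho^{-\alpha}*\mu_u(X)\|_{L^2(I)}\le Mh^\kappa$ for all $I$. For every $u$, the function $t\mapsto\int_u^t\varrho^{-\alpha}*\mu_u(X_r)\,dr$ has $(\frac12+\kappa)$-H\"older seminorm at most $CM$ on $[u,1]$.
\item Given $I$, $\delta\le1$ and $\eta>0$, there is a moderate $\xi$ such that, whenever $|X-Y|\le\delta$ on $[0,\tau]$,
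\[
 \int_{I\cap[0,\tau]}\int_0^u|K(X_{s,r})-K(Y_{s,r})|\,ds\,dr\le\xi\,\delta^{1-\eta}h^{\gamma/2}.
\]
\item If $K_j,K_j'$ satisfy \eqref{H} uniformly and $K_j-K_j'\to0$ a.e., then $\int_I\int_0^u|K_j-K_j'|(X^j_{s,r})\,ds\,dr\to0$ in probability.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim in (i) follows from Lemmas \ref{lem:morrey} and \ref{lem:potential} and the union bound. For the second, write a subinterval of $[u,1]$ as a union of dyadic intervals, at most two of each length, and use the Cauchy--Schwarz inequality and $\mu_u\le\mu_v$ for $v\ge u$. Part (ii) follows from \eqref{eq:diff} and the same lemmas.

In (iii), the variables $\sup|X^j|$ are tight, so we may replace $|K_j-K_j'|$ by $f_j=\one_{B_R}|K_j-K_j'|$. As $\alpha<d$, we have $\|f_j\|_1\to0$. Hence $\E f_j(X^j_{s,r})\le C\|P_{r-s}f_j\|_\infty\to0$. This quantity is dominated by $C(r-s)^{-\alpha/2}$, which is integrable on $[0,u]\times I$.
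\end{proof}

\section{Main stability estimate}

In this section $K$ is regular. For a tame $X$ and $J<I$ in $\D_m$, put
\[
 g(J,I):=\sup_{t\in I}\Big|\int_{I\cap[0,t]}\int_J\nabla K(X_{s,r})\,ds\,dr\Big|.
\]
We must keep the absolute value outside the integral, because $\varrho^{-\alpha-1}$ is not locally integrable when $d=3$.

\begin{lemma}[Averaging of the gradient]\label{lem:gradient}
For every $\eta>0$ there is a moderate $M$ such that, for all $j\le m$, $I_0\in\D_m$ and $L\in\D_j$,
\begin{align}
 \sum_{J<I_0}g(J,I_0)+\sum_{I>I_0}g(I_0,I)&\le M2^{m\eta-m\gamma/2},\label{eq:G1}\\
 \sum_{I\subset L,\ J<L}g(J,I)&\le M2^{m\eta-j\gamma/2}.\label{eq:G2}
\end{align}
Here $I$ and $J$ run over $\D_m$.
\end{lemma}

\begin{proof}
Put $\ell=2^{-m}$.

\smallskip\noindent\emph{Step 1: One square.} We show that $\|g(J,I)\|_p\le C\ell^{(\gamma-\eta)/2}$ for all $p\ge2$ and $\eta>0$. Put $c=\theta-1/2<\gamma/2$. We may assume $\eta<c/(2p)$. A smooth dyadic partition of unity gives $K=K^*+\sum_\rho K^\rho$, with $\rho=2^{-k}\sqrt\ell$, $k\ge0$, where
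\[
 |\nabla K^*|\le C\psi_{\sqrt\ell},\qquad\operatorname{supp}K^\rho\subset\{\rho/4\le|x|\le\rho\},\qquad|\nabla K^\rho|\le C\rho^{-\alpha-1}.
\]
The contribution of $K^*$ is bounded by Lemmas \ref{lem:morrey} and \ref{lem:potential}.

Let $\phi$ be an entry of $\rho^{\alpha+1}\nabla K^\rho$; it has mean zero. Write $I=[u,w]$, and put $f=\phi*\mu_J/\|\mu_J\|_\eta$ and $H_t=\int_u^tf(X_r)\,dr$. Let $b=\rho^{\alpha+1-\eta}\ell^{\gamma/2}$. By Lemma \ref{lem:krylov}, \eqref{eq:kac} and \eqref{eq:Pf}, the variable $b^{-1}\int_I|f(X_r)|dr$ is moderate, and
\[
 |\E_tH_w-H_t|\le C\rho^{2-\eta}\int_0^\ell\min\{1,\rho/\sqrt r\}^{\alpha-1+c}\,dr\le Cb\,(\rho/\sqrt\ell)^c,\qquad t\in I.
\]
Therefore $\E H_w^2=2\E\int_If(X_t)(\E_tH_w-H_t)\,dt\le Cb^2(\rho/\sqrt\ell)^c$. We use $\E|H_w|^p\le\|H_w\|_2\|H_w\|_{2p-2}^{p-1}$ and Doob's inequality for $\E_tH_w$ to conclude that
\[
 \big\|\sup_I|H|\big\|_p\le Cb\,(\rho/\sqrt\ell)^{c/(2p)}.
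\]
Multiply by $\rho^{-\alpha-1}$ and sum over $\rho$. The sum is at most $C\ell^{(\gamma-\eta)/2}$. As $\|\mu_J\|_\eta$ is moderate and $p$ is arbitrary, the claim follows.

\smallskip\noindent\emph{Step 2: Summation.} Put $\omega=(\varrho+\sqrt\ell)^{-\alpha-1}\le\psi_{\sqrt\ell}$ and $o=\sqrt\ell\vee\max_{I\in\D_m}\osc_IX$. If $|X_{s,r}|\ge\sqrt\ell$ throughout $J\times I$, then $g(J,I)\le C\iint_{J\times I}\omega(X_{s,r})$. Otherwise $|X_{s,r}|\le3o$ throughout $J\times I$, and this integral is at least $\ell^2(4o)^{-\alpha-1}$. In both cases
\[
 g(J,I)\le\Gamma_m\iint_{J\times I}\omega(X_{s,r})\,ds\,dr,\qquad\Gamma_m:=C\big(1+\ell^{-\gamma/2}\max_{J<I}g(J,I)\big)(o/\sqrt\ell)^{\alpha+1}.
\]
By Step 1, $\sup_m2^{-m\eta}\Gamma_m$ is moderate for every $\eta>0$. After renaming $\eta$, \eqref{eq:G1} follows from $\ell\,\|\omega*\mu_1\|_\infty\le C\|\mu_1\|_\eta\,\ell^{(\gamma-\eta)/2}$. Estimate \eqref{eq:G2} follows from Lemma \ref{lem:potential} on $L$, with $\delta=\sqrt\ell$, and the union bound.
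\end{proof}

Fix $\nu\in(0,\gamma/2)$. For a dyadic interval $L$, define
\[
 \|Z\|_L:=\sum_{I\subset L\text{ dyadic}}(|I|/|L|)^\nu\osc_IZ .
\]
Directly from the definition, for dyadic $h\le|L|$,
\begin{equation}\label{eq:norm}
 \osc_LZ\le\|Z\|_L\le C\Var_LZ,\qquad C^{-1}\|Z\|_L\le\sum_{I\subset L,\ |I|=h}\|Z\|_I\le h^{-\nu}\|Z\|_L .
\end{equation}
Below, $L'\le L$ means that $L'$ is dyadic, $|L'|=|L|$, and $L'<L$ or $L'=L$.

\begin{proposition}[Stability]\label{prop:stability}
Let $X,Y$ be tame, and let $F=F_K$ or $F=F_{K,n}$. There is a moderate $M$, with moment bounds independent of $n$, such that for all $\tau\in[0,1]$ and all dyadic $L$,
\[
 \|(F(X)-F(Y))^\tau\|_L\le M|L|^{\gamma/4}\sum_{L'\le L}\|(X-Y)^\tau\|_{L'} .
\]
\end{proposition}

\begin{proof}
The processes $X^\lambda=\lambda X+(1-\lambda)Y$, $0\le\lambda\le1$, are tame. Put $G(s,r)=\int_0^1\nabla K(X^\lambda_{s,r})\,d\lambda$, multiplied by $\one_{\{s<\lfloor r\rfloor_n\}}$ if $F=F_{K,n}$. This indicator is a.e.\ constant on every dyadic square $J\times I$ with $J<I$. Integrating Lemma \ref{lem:gradient} in $\lambda$, we see that \eqref{eq:G1} and \eqref{eq:G2} hold when $g$ is defined with $G$ in place of $\nabla K(X_{s,r})$. We take $\eta<\min\{\nu,\gamma/2-\nu\}$, so that $\eta<\gamma/4$.

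Put $Z=(X-Y)^\tau$. On $[0,\tau]$, the difference $F(X)-F(Y)$ equals
\[
 H_t:=\int_0^t\!\!\int_0^rG(s,r)Z_{s,r}\,ds\,dr ,
\]
so it suffices to bound $\|H\|_L$. Let $L\in\D_{m_0}$ and $\Sigma=\sum_{L'\le L}\|Z\|_{L'}$. For $k\ge m_0$,
\[
 v_k:=\sum_{I\in\D_k,\ I\subset[0,\max L]}\osc_IZ\le2^{(k-m_0)\nu}\Sigma .
\]
Fix $m\ge m_0$. With $Z^{[k]}_t=Z_{\lfloor t\rfloor_k}$, insert $Z=Z^{[m]}+\sum_{k>m}(Z^{[k]}-Z^{[k-1]})$ into $H$. We estimate the contribution of each term to $\sum_{I\in\D_m,\,I\subset L}\osc_IH$.

The increment $(Z^{[k]}-Z^{[k-1]})_{s,r}$ is constant on each square $J\times I$ of level $k$. It vanishes if $J=I$, and is otherwise at most $\osc_{\hat I}Z+\osc_{\hat J}Z$. By \eqref{eq:G1}, it contributes at most $CM2^{k\eta-k\gamma/2}v_{k-1}$.

The increment $Z^{[m]}_{s,r}$ is constant on each square $J\times I$ of level $m$, and vanishes if $J=I$. Let $J<I\subset L$. If $J<L$, the increment is at most $\Sigma$. If $J\subset L$, let $L_1\in\D_j$, $m_0<j\le m$, be the largest dyadic interval containing $I$ but not $J$. Then $J<L_1$, and the increment is at most $\osc_{\hat L_1}Z$. By \eqref{eq:G2}, the total contribution is at most $CM2^{m\eta}\big(2^{-m_0\gamma/2}\Sigma+\sum_{m_0<j\le m}2^{-j\gamma/2}v_{j-1}\big)$.

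Since $\nu+\eta<\gamma/2$, these bounds add up to at most $CM2^{m\eta-m_0\gamma/2}\Sigma$. Multiply by $2^{-(m-m_0)\nu}$ and sum over $m$. Since $\eta<\nu$, we obtain $\|H\|_L\le CM|L|^{\gamma/2-\eta}\Sigma$.
\end{proof}

We will combine this with an elementary fact, proved by induction. For finite $z_i\ge0$,
\begin{equation}\label{eq:gronwall}
 z_i\le s+\frac12\sum_{k=1}^iz_k\quad(1\le i\le l)\qquad\Longrightarrow\qquad\sum_{i=1}^lz_i\le2^{l+1}s .
\end{equation}

\section{Proof of Theorem \ref{thm:local}}

\subsection{The reflection estimate}\label{sec:reflection}

\begin{lemma}\label{lem:girsanov}
Let $b$ be progressively measurable on $I=[u,u+h]$, with $\|b\|_{L^2(I)}\le\eps\le1$ almost surely. Put $V_t=W_{u,u+t}+\int_u^{u+t}b_r\,dr$, $t\le h$. For every bounded Borel functional $f$ and every Borel set $\mathcal B$ of paths, both possibly $\F_u$-measurable,
\[
 \Big|\E_uf(V)-\int f\,d\WW\Big|\le2\eps\|f\|_{L^2(\WW)},\qquad\PP(V\in\mathcal B\mid\F_u)\le3\,\WW(\mathcal B)^{1/2}.
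\]
\end{lemma}

\begin{proof}
Let $\mathcal E=\exp(\int_Ib\,dW+\frac12\int_I|b|^2dr)$ and $d\mathbb Q=\mathcal E^{-1}d\PP$. By Girsanov's theorem, $V$ is a $\mathbb Q$-Brownian motion independent of $\F_u$. Moreover, $\E^{\mathbb Q}_u\mathcal E=1$ and $\E^{\mathbb Q}_u\mathcal E^2\le e^{\eps^2}\le1+4\eps^2$. Apply the Cauchy--Schwarz inequality to $\E^{\mathbb Q}_u[f(V)(\mathcal E-1)]$. Then take $f=\one_{\mathcal B}$.
\end{proof}

Let $X=W+A$ be a symmetric solution with $\theta_0>\theta$. Let $\tau\le1$ be a stopping time with $\tau<\zeta$ and $[A]_{\theta,[0,\tau]}\le N$. Up to $\tau$, the solution agrees with the tame process $W+A^\tau$, so the preceding estimates apply to it.

Fix $\kappa\in(\theta-1/2,\gamma/2)$. For a dyadic interval $I=[u,u+h]$, let $V^I$ be the path $V^{(u)}$ on $[0,h]$ with its drift switched off at time $\tau$, or earlier if the $L^2$ norm of this drift reaches $h^\kappa$. Thus Lemma \ref{lem:girsanov} applies to $V^I$ with $\eps=h^\kappa$. By Corollary \ref{cor:past}(i), used with a larger exponent, the following hold w.o.p.\ for all $I$ of length $h$:
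\begin{equation}\label{eq:blocks}
\begin{gathered}
 \Lambda\|\varrho^{-\alpha}*\mu_u(X)\|_{L^2(I\cap[0,\tau])}<h^\kappa,\qquad[V^I-W_{u,u+\cdot}]_{\theta,[0,h]}\le1,\\
 X_{u,t}=\Phi(V^I)_{t-u}\quad\text{for }t\in I\cap[0,\tau].
\end{gathered}
\end{equation}

Given $c>0$ and a dyadic scale $T$, let $k$ be the power of $2$ in $[T^{-c},2T^{-c})$, and put $h=T/k$. The \emph{blocks} of a dyadic interval of length $T$ are its dyadic subintervals $I_1<\dots<I_k$ of length $h$. Overwhelming probability has the same meaning for $T$ and for $h$.

\begin{lemma}[Reflection estimate]\label{lem:reflection}
Let $a>1/2$ and $c,\eta>0$, and let $e_I$ be odd Borel functionals. W.o.p., for every dyadic interval of length $T$ and every $l\le k$: if $|e_{I_i}(V^{I_i})|\le2h^a$ for all $i\le l$, then
\[
 \Big|\sum_{i\le l}e_{I_i}(V^{I_i})\Big|\le T^{a+c(a-1/2)-\eta}+8T^{a+\kappa-c}.
\]
The constants do not depend on the functionals.
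\end{lemma}

\begin{proof}
The truncation $f_I=e_I\one_{\{|e_I|\le2h^a\}}$ is still odd, so $\int f_I\,d\WW=0$. By Lemma \ref{lem:girsanov}, $|\E_uf_I(V^I)|\le4h^{a+\kappa}$. The conditional means therefore add up to at most $8T^{a+\kappa-c}$. What remains is a martingale with $k$ increments bounded by $4h^a$. By Azuma's inequality it stays below $T^{-\eta}h^a\sqrt k\le T^{a+c(a-1/2)-\eta}$ w.o.p.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{prop:apriori}
Let $E=A$, or let $K$ be regular and $E=A-F_{K,n}(X)$. Let $1/2<a<\theta_*$, and assume that $E^\tau$ is almost surely H\"older continuous with an exponent greater than $a$. Then, w.o.p.\ and uniformly in $n$, $[E^\tau]_{a,L}<1$ for all dyadic $L$ of length $T$. In particular, $[E^\tau]_{a,[0,1]}$ is moderate.
\end{proposition}

For regular $K$ the process $E$ is Lipschitz, so every $a\in(1/2,\theta_*)$ is allowed.

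\begin{proof}
Increase $\kappa$, if necessary, so that $c:=\frac12(\frac12+\kappa-a)>0$. Then $\kappa>2c$. On the event \eqref{eq:blocks}, for $I=[u,u+h]\subset[0,\tau]$,
\begin{equation}\label{eq:split}
 |E_{u,u+h}-e_I(V^I)|\le h^{1/2+\kappa}
\end{equation}
with an odd functional $e_I$. If $E=A$, take $e_I(w)=\Phi(w)_h-w_h$. In the other case, split the integral defining $E_{u,u+h}$ into the regions $s\ge u$ and $s<u$. The first part is an odd function of $X_{u,u+\cdot}=\Phi_K(V^I)$, and the second is bounded by \eqref{eq:blocks}.

Fix a dyadic interval $L_0$. Let $\tilde E$ be $E^\tau$ restricted to $L_0$ and stopped when its $a$-H\"older seminorm reaches $1$. Let $L\subset L_0$ be dyadic of length $T$. On the blocks of $L$ that end before $\tilde E$ is stopped, \eqref{eq:split} gives $|e_I(V^I)|\le2h^a$. Lemma \ref{lem:reflection} now shows that, w.o.p., for all such $L$,
\[
 \tfrac12\osc_L\tilde E\le T^{a+c(a-1/2)-\eta}+8T^{a+\kappa-c}+kh^{1/2+\kappa}+h^a .
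\]
Here $kh^{1/2+\kappa}\le2T^{a+c}$ and $h^a\le T^{a+ca}$. For small $\eta$, the right side is at most $CT^{a''}$ with $a''>a$. Also $\osc_L\tilde E\le1$ always. By chaining, $[\tilde E]_{a',L_0}$ is moderate for $a<a'<a''$.

Consequently $[\tilde E]_{a,L_0}\le|L_0|^{a'-a}[\tilde E]_{a',L_0}<1$ w.o.p.\ at the scale $|L_0|$. The running $a$-H\"older seminorm of $E^\tau$ is continuous, so on this event $\tilde E=E^\tau$ on $L_0$. A union bound over $L_0$ gives the first assertion. It implies $\PP([E^\tau]_{a,[0,1]}>1/T)=O(T^p)$ for all $p$, which is the second.
\end{proof}

Taking $E=A$, $a=\theta$, $N=1$ and $\tau=\tau_1(X)$, we obtain the short-time estimate
\begin{equation}\label{eq:shorttime}
 \tau_1(X)>T\qquad\text{w.o.p.}
\end{equation}

\begin{proposition}[Principal values]\label{prop:pv}
As $n\to\infty$, $\sup_{[0,\tau]}|A-F_{K,n}(X)|\to0$ in probability, uniformly over regular $K$.
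\end{proposition}

\begin{proof}
Put $E^n=(A-F_{K,n}(X))^\tau$. Consider the statement
\[
 \limsup_n\sup_K\PP\Big(\max_{|L|=T}\osc_LE^n>T^a\Big)=O(T^p)\quad\text{for every }p.
\]
It holds for $a=\theta$ by Proposition \ref{prop:apriori}. Suppose it holds for some $a>1/2$, and take $c=\kappa/2$. If $2^{-n}\le h$, the region $s<u$ does not occur in \eqref{eq:split}, so the error there is zero. Apply the statement at scale $h$, and then Lemma \ref{lem:reflection}. This gives the statement with $a$ replaced by
\begin{equation}\label{eq:aplus}
 a^+:=a+\tfrac c2\min\{1,a-\tfrac12\}.
\end{equation}
After finitely many steps we reach $a=2$. On the corresponding event, $\sup|E^n|\le T$.
\end{proof}

\subsection{Comparison of two polymers}
Keep $X$, $\tau$ and $V^I$ as in Section \ref{sec:reflection}, and take $\nu=\gamma/8$. Let $K'$ be regular, $\Psi=\Phi_{K'}$ and $Y=\Psi(W)$. Assume that also $[Y-W]_{\theta,[0,\tau]}\le N$. For $h=2^{-n}$, define a continuous adapted process $U$ by
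\[
 U_0=0,\qquad U_{u,t}:=\Psi(V^I)_{t-u}\quad\text{for }t\in I=[u,u+h]\in\D_n .
\]
So $U$ receives the same force from the past as $X$, but uses the kernel $K'$ inside each interval. On $[0,\tau]$, put $S:=F_{K,n}(X)-F_{K',n}(Y)$.

\begin{lemma}\label{lem:hybrid}
W.o.p., $[U-W]_{\theta,I}\le2$ for all $I\in\D_n$, and $\|(U-Y)^\tau\|_L\le2\|S^\tau\|_L<\infty$ for all dyadic $L$ with $|L|\ge h$.
\end{lemma}

\begin{proof}
By \eqref{eq:shorttime} for $Y$ and Lemma \ref{lem:girsanov}, $[\Psi(V^I)-V^I]_{\theta,[0,h]}\le1$ w.o.p. With \eqref{eq:blocks}, this proves the first claim.

Put $Q=U-Y-S$. The processes $S$ and $U-Y$ have bounded variation on $[0,\tau]$, so the norms below are finite. On the event \eqref{eq:blocks}, for $u+t\in I\cap[0,\tau]$,
\[
 Q_{u,u+t}=F_{K'}(U_{u,u+\cdot})_t-F_{K'}(Y_{u,u+\cdot})_t .
\]
W.o.p., on this time range both arguments agree with processes that are tame, with constant $N\vee2$, for the Brownian motion $W_{u,u+\cdot}$. Proposition \ref{prop:stability} with $L=[0,h]$ gives $\|Q^\tau\|_I\le h^{\gamma/5}\|(Q+S)^\tau\|_I$ for all $I\in\D_n$, w.o.p. Hence $\|Q^\tau\|_I\le2h^{\gamma/5}\|S^\tau\|_I$. By \eqref{eq:norm}, for small $h$,
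\[
 \|Q^\tau\|_L\le Ch^{\gamma/5-\gamma/8}\|S^\tau\|_L\le\|S^\tau\|_L.\qedhere
\]
\end{proof}

\begin{proposition}[Comparison]\label{prop:comparison}
Let $K_j,K_j'$ satisfy \eqref{H} uniformly, with $K_j'$ regular and $K_j-K_j'\to0$ a.e. Let $(X^j,\zeta^j)$ be symmetric solutions for $K_j$ with $\theta_0>\theta$, and let $Y^j=\Phi_{K_j'}(W)$. Let $\tau^j\le1$, $\tau^j<\zeta^j$, be stopping times up to which $X^j-W$ and $Y^j-W$ have $\theta$-H\"older seminorms at most $N$. Then $\sup_{[0,\tau^j]}|X^j-Y^j|\to0$ in probability.
\end{proposition}

\begin{proof}
We drop the index $j$. In this proof, an event depending on $j$ and on a scale $T$ is \emph{typical} if the upper limit, as $j\to\infty$, of the probability of its complement is $O(T^p)$ for every $p$.

\smallskip\noindent\emph{Step 1: Agreement to all orders at small times.} We show that, for every $a$,
\begin{equation}\label{eq:allorders}
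 \text{the event }\Big\{\zeta>T,\ \sup_{[0,T]}|X-Y|\le T^a\Big\}\text{ is typical.}
\end{equation}
For this step take $N=1$ and $\tau=\tau_1(X)\wedge\tau_1(Y)$. By \eqref{eq:shorttime}, $\tau>T$ w.o.p. This gives \eqref{eq:allorders} for all $a<\theta$.

Suppose \eqref{eq:allorders} holds for some $a>1/2$. Take $c=\kappa/2$, divide $[0,T]$ into its $k$ blocks, and form $U$ with their length $h$. Since $X=\Phi(W)$, \eqref{eq:allorders} at scale $h$ and Lemma \ref{lem:girsanov} show that, typically,
\begin{equation}\label{eq:transfer}
 |(\Phi-\Psi)(V^I)_t|\le h^a\qquad\text{for all $I$ of length $h$ and all rational }t\le h.
\end{equation}
By \eqref{eq:blocks}, the increments of $X-U$ on a block $I$ are given by $(\Phi-\Psi)(V^I)$. As $\Phi-\Psi$ is odd, Lemma \ref{lem:reflection} gives, typically,
\[
 \sup_{[0,T]}|X-U|\le T^{a+c(a-1/2)-\eta}+8T^{a+c}+h^a .
\]
Next we use Lemma \ref{lem:hybrid}, \eqref{eq:norm}, and parts (ii) and (iii) of Corollary \ref{cor:past} with $\delta=T^a$. Since $\gamma/2>2c$, for small $\eta$ we have, typically,
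\[
 \sup_{[0,T]}|U-Y|\le C\Var_{[0,T]}S\le k\,T^{-\eta}\,T^{a(1-\eta)}h^{\gamma/2}\le T^{a+c}.
\]
Thus \eqref{eq:allorders} holds with the exponent $a^+$ of \eqref{eq:aplus}. By iteration it holds for every $a$.

\smallskip\noindent\emph{Step 2: Propagation.} Return to the given $N$ and $\tau$, and let $h=2^{-n}$. By Step 1 and Lemma \ref{lem:girsanov}, \eqref{eq:transfer} with $a=4$ is typical at scale $h$. Hence, typically, $|X-U|\le h^3$ on $[0,\tau]$. Together with the first claim of Lemma \ref{lem:hybrid}, this gives $[U-W]_{\theta,[0,\tau]}\le N+4$. So $U$ agrees up to $\tau$ with a tame process with constant $N+4$, obtained by stopping $U-W$. Write
\[
 S=\big[F_{K,n}(X)-F_{K',n}(U)\big]+\big[F_{K',n}(U)-F_{K',n}(Y)\big].
\]
By parts (ii) and (iii) of Corollary \ref{cor:past} with $\delta=h^3$, the first bracket typically has variation at most $h$ on $[0,\tau]$. Apply Proposition \ref{prop:stability} to the second bracket. Lemma \ref{lem:hybrid} then gives, typically, for $m\le n$ and $L\in\D_m$,
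\[
 \|(U-Y)^\tau\|_L\le Ch+2M2^{-m\gamma/4}\sum_{L'\le L}\|(U-Y)^\tau\|_{L'} ,
\]
where $M$ is moderate uniformly in $j$ and $n$. If $4M\le2^{m\gamma/4}$, then \eqref{eq:gronwall} yields $\sup_{[0,\tau]}|X-Y|\le h^3+C2^{2^m}h$. Let $j\to\infty$, then $n\to\infty$, and then $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local} completed}
We now use the preceding results on arbitrary bounded time intervals. Let $K_j$ be an admissible regularization, and write $X^j=\Phi_{K_j}(W)=W+A^j$ and $\tau^j_N=\tau_N(X^j)$.

\smallskip\noindent\emph{Step 1: Construction.} Proposition \ref{prop:comparison}, applied to pairs of subsequences, shows that $A^i-A^j\to0$ uniformly on $[0,\tau_N^i\wedge\tau_N^j]$ in probability as $i,j\to\infty$. By Proposition \ref{prop:apriori} and interpolation, this also holds in the $\theta$-H\"older seminorm. Pass to a subsequence such that, almost surely, for every integer $N$ and all large $j$,
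\[
 [A^{j+1}-A^j]_{\theta,[0,\tau_N^j\wedge\tau_N^{j+1}]}\le2^{-j}.
\]
The functions $\mathfrak n^j(t)=[A^j]_{\theta,[0,t]}$ are continuous and nondecreasing. For large $j$, the truncations $\mathfrak n^j\wedge(N-1)$ and $\mathfrak n^{j+1}\wedge(N-1)$ differ by at most $2^{-j}$ on $[0,N]$. So $\mathfrak n^j$ converges to a continuous adapted function $\mathfrak n$ with values in $[0,\infty]$ and $\mathfrak n(0)=0$. Put $\zeta=\inf\{t:\mathfrak n(t)=\infty\}>0$.

If $t<\zeta$ and $N>t\vee\mathfrak n(t)$, then $t\le\tau_N^j$ for large $j$. Hence $A^j$ converges in $C^\theta[0,t]$ to a limit $A$, and $[A]_{\theta,[0,t]}=\mathfrak n(t)$. Set $X=W+A$. Since $\tau_N(X)\le\tau^j_{N+1}$ for large $j$, Proposition \ref{prop:apriori} and Fatou's lemma show that $A$ is locally H\"older continuous on $[0,\zeta)$ with every exponent below $\theta_*$.

If we repeat the construction along a further subsequence with a smaller exponent $\theta'>1/2$, we get an extension of $A$ that is again locally $\theta$-H\"older continuous. Its lifetime is therefore $\zeta$. This proves condition (iii) of Definition \ref{def:sol}.

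By Corollary \ref{cor:past}, the integral $F_{K,n}(X)$ converges absolutely, and for fixed $n$ we have $F_{K_j,n}(X^j)\to F_{K,n}(X)$ locally on $[0,\zeta)$. Proposition \ref{prop:pv} now gives $F_{K,n}(X)\to A$. Thus $(X,\zeta)$ is a solution.

\smallskip\noindent\emph{Step 2: Symmetry.} Along the subsequence above, let $\Phi(w)_t=\lim_j\Phi_{K_j}(w)_t$ if the limit exists, and $\Phi(w)_t=0$ otherwise. This map is Borel and odd, and depends only on $w|_{[0,t]}$.

Fix a dyadic rational $u$, put $\tau=\tau_N(X)$, and let $V$ be $V^{(u)}$ with its drift switched off at time $\tau$. By Corollary \ref{cor:past}(i), this drift is almost surely square integrable, and $V-W_{u,u+\cdot}$ is $\theta$-H\"older continuous. In particular, the law of $V$ is absolutely continuous with respect to $\WW$. By Step 1, there is a time $\tilde\zeta>0$ such that $\Phi_{K_j}(V)-V\to\Phi(V)-V$ in $C^\theta[0,t]$ for $t<\tilde\zeta$, and the seminorm of the limit blows up at $\tilde\zeta$ if $\tilde\zeta<\infty$.

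On $\{u\le\tau\}$ and up to time $\tau-u$,
\[
 X^j_{u,u+\cdot}-\Phi_{K_j}(V)=F_{K_j}(X^j_{u,u+\cdot})-F_{K_j}(\Phi_{K_j}(V))+S^j ,
\]
where $S^j_t=\int_u^{u+t}\int_0^u[K_j(X^j_{s,r})-K(X_{s,r})]\,ds\,dr$. By Corollary \ref{cor:past}, $\Var_{[0,\tau-u]}S^j\to0$ in probability. Proposition \ref{prop:stability} and \eqref{eq:gronwall} show that the left side tends to zero in probability, as long as both processes stay within a given $\theta$-H\"older distance of $W_{u,u+\cdot}$. That distance is arbitrary, so $X_{u,u+t}=\Phi(V)_t$ for $t\le\tau-u$ with $t<\tilde\zeta$. Since $X_{u,u+\cdot}-V$ is $\theta$-H\"older continuous on $[0,\tau-u]$, we must have $\tilde\zeta>\tau-u$. Letting $N\to\infty$ proves \eqref{eq:restart}.

\smallskip\noindent\emph{Step 3: Convergence and uniqueness.} Let $(X,\zeta)$ now be any symmetric solution, and $K_j$ any admissible regularization. Choose $\theta<\theta_0$. Proposition \ref{prop:comparison}, with the constant sequence $X$, gives $X^j-X\to0$ uniformly on $[0,\tau_N(X)\wedge\tau^j_{N+1}]$ in probability. By Proposition \ref{prop:apriori} and interpolation, the convergence holds in the $\theta$-H\"older seminorm. Hence $\PP(\tau^j_{N+1}<\tau_N(X))\to0$, and $X^j\to X$ locally on $[0,\zeta)$. It follows that two symmetric solutions agree up to the smaller of their lifetimes. By maximality the lifetimes are equal. This proves (i) and (ii).

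\smallskip\noindent\emph{Step 4: Uniqueness without symmetry.} If $\alpha<5/2$, then $(\alpha-1)/2=1-\gamma/2<\theta_*$. Let $X,Y$ be solutions with exponents greater than $1-\gamma/2$. Choose $\theta\in(1-\gamma/2,\theta_*)$ below both exponents, and $\nu\in(1-\theta,\gamma/2)$. By scaling it suffices to consider $\tau=1\wedge\tau_N(X)\wedge\tau_N(Y)$. Put $Z=(X-Y)^\tau$. Since $\nu+\theta>1$, all the norms $\|Z\|_L$ are finite.

By Corollary \ref{cor:past}(iii), we can choose $j_n$ so that $(F_{K_{j_n},n}(X)-F_{K_{j_n},n}(Y))^\tau\to Z$ uniformly in probability, and hence almost surely along a subsequence. Let $M_n$ be the corresponding variables of Proposition \ref{prop:stability}. Their lower limit $M$ along this subsequence is almost surely finite by Fatou's lemma. By lower semicontinuity,
\[
 \|Z\|_L\le M|L|^{\gamma/4}\sum_{L'\le L}\|Z\|_{L'}\qquad\text{for all dyadic }L.
\]
Taking $|L|$ small and using \eqref{eq:gronwall} with $s=0$, we get $Z=0$. Together with maximality, this proves (iii). \qed

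\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

We need the following form of Nash's estimate; cf.\ \cite{FS}. Let $\beta$ be a smooth vector field, bounded together with its derivatives, with $\dv\beta\ge0$. Then the density $m_t$ of a solution of $dY=\beta(Y)\,dt+dW$ satisfies $\|m_t\|_\infty\le C_dt^{-d/2}$, whatever the size of $\beta$. Indeed, for $q\ge2$, integration by parts and Nash's inequality give
\[
 \frac d{dt}\|m_t\|_q^q=-\frac{2(q-1)}q\|\nabla m_t^{q/2}\|_2^2-(q-1)\int m_t^q\dv\beta\le-c_d\|m_t\|_q^{q(1+2/d)}\|m_t\|_{q/2}^{-2q/d}.
\]
So the numbers $C_q=\sup_tt^{\frac d2(1-1/q)}\|m_t\|_q$ satisfy $C_1=1$ and $C_q\le(Cq)^{d/(2q)}C_{q/2}$, and they remain bounded along $q=2^k$. As in \eqref{eq:kac}, it follows that
\begin{equation}\label{eq:nash}
 \E\Big(\int_0^\infty\one_{B_\rho(y)}(Y_t)\,dt\Big)^k\le k!\,(C\rho^2)^k .
\end{equation}

Mollification and the scaling \eqref{eq:scaling} preserve the condition $\dv K\ge0$. By the construction of $\zeta$, it suffices to show that $[A]_{3/4,[0,1]}$ is tight, uniformly over regular kernels $K$ with $\dv K\ge0$. Here $X=W+A=\Phi_K(W)$ and $\gamma=\theta_*=1$.

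Let $h=2^{-n}$, $\theta=3/4$, $N=h^{-1/4}$ and $\eta=10^{-3}$. Although $N$ now depends on $h$, \eqref{eq:short} holds with $\eps_0=1$ on intervals of length at most $h$. We apply Lemmas \ref{lem:morrey} and \ref{lem:potential} only on such intervals, so all constants are independent of $h$. Let $T$ be the dyadic number in $(h^{13\eta}/2,h^{13\eta}]$. In this section $L$ denotes a dyadic interval of length $T$, and $I=[u,u+h]$ one of length $h$. Put
\[
 \mathcal N(t):=\max_L\ \sup_{y,\ \rho\ge\sqrt h}\rho^{-2}\mu_{L\cap[0,t]}(B_\rho(y)),\qquad\tau:=1\wedge\tau_N(X)\wedge\inf\{t:\mathcal N(t)\ge h^{-\eta}\}.
\]
The function $\mathcal N$ is continuous. We will show that, w.o.p., $[A^\tau]_{3/4,[0,1]}<N$ and $\mathcal N(\tau)<h^{-\eta}$. Then $\tau=1$ w.o.p., and tightness follows. All the bounds below hold w.o.p.

\smallskip\noindent\emph{Step 1: Morrey bounds.} The process $W+A^\tau$ is tame. So $\osc_IX^\tau\le h^{1/2-\eta}$ and, by Lemma \ref{lem:morrey}, $\|\mu_{I\cap[0,\tau]}\|_\eta\le h^{-\eta}$ for all $I$. Let $\rho<\sqrt h$. If $X$ visits $B_\rho(y)$ during $I\subset L\cap[0,\tau]$, it spends all of $I$ in $B_{2h^{1/2-\eta}}(y)$. Since $\mathcal N(\tau)\le h^{-\eta}$, there are at most $4h^{-3\eta}$ such intervals. Adding the interval that contains $\tau$, we get
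\begin{equation}\label{eq:windows}
 \|\mu_{L\cap[0,\tau]}\|_\eta\le Ch^{-4\eta},\qquad\|\mu_\tau\|_\eta\le Ch^{-17\eta}.
\end{equation}

\smallskip\noindent\emph{Step 2: The H\"older seminorm.} By \eqref{eq:windows} and Lemma \ref{lem:potential}, every dyadic $J=[v,v+\ell]$ with $\ell\le h$ and $v\le\tau$ satisfies
\[
 \|\varrho^{-2}*\mu_v(X)\|_{L^2(J\cap[0,\tau])}\le\ell^{1/2-18\eta}.
\]
Define $V^I$ as in Section \ref{sec:reflection}, with $\kappa=1/3$. Its drift is then not switched off before $\tau$, and $[V^I-W_{u,u+\cdot}]_{1-19\eta,[0,h]}\le1$. By \eqref{eq:shorttime}, used with the exponent $1-\eta$, and Lemma \ref{lem:girsanov},
\begin{equation}\label{eq:fresh}
 [\Phi_K(V^I)-V^I]_{1-\eta,[0,h]}\le1\qquad\text{for all }I.
\end{equation}
Hence $[A^\tau]_{1-19\eta,I}\le2$ for all $I$. Summing over consecutive intervals gives $[A^\tau]_{3/4,[0,1]}\le Ch^{-19\eta}<N$.

\smallskip\noindent\emph{Step 3: Freezing the distant past.} Fix $L=[u_0,u_0+T]$, and work on the event $\{\tau>u_0\}\in\F_{u_0}$. Put $\delta=h^{3/4}$ and $\beta=K*\varphi_\delta*\mu_{u_0}$. This field is $\F_{u_0}$-measurable, and $\dv\beta\ge0$. By \eqref{eq:moll} and \eqref{eq:windows},
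\[
 \|\nabla\beta\|_\infty\le Ch^{-17\eta}\delta^{-1-\eta}\le h^{-4/5}.
\]
For $t\in L$, let $R_t=A_{u_0,t\wedge\tau}-\int_{u_0}^{t\wedge\tau}\beta(X_r)\,dr$. If $I\subset L$ and $t\in I\cap[0,\tau]$, then
\[
 R_{u,t}=(\Phi_K(V^I)-V^I)_{t-u}+\int_u^tK*\mu_{[u_0,u]}(X_r)\,dr+\int_u^t(K-K*\varphi_\delta)*\mu_{u_0}(X_r)\,dr .
\]
By \eqref{eq:fresh}, \eqref{eq:windows}, \eqref{eq:moll} and Lemma \ref{lem:potential}, the three terms are at most $h^{1-\eta}$, $h^{1-5\eta}$ and $h^{-18\eta}\delta^{1-\eta}h^{1/2}\le h$. Thus $\osc_IR\le h^{1-6\eta}$.

Let $\bar R$ be linear on each $I\subset L$, with $\bar R_{u_0}=0$ and $\bar R_{u+h}=R_u$. This process is adapted, $|\bar R'|\le h^{-6\eta}$, and $|R-\bar R|\le2h^{1-6\eta}$. On $L\cap[0,\tau]$, the process $Y=X-R+\bar R$ satisfies $|X-Y|\le\sqrt h$ and
\[
 dY_t=\beta(Y_t)\,dt+b_t\,dt+dW_t,\qquad b:=\bar R'+\beta(X)-\beta(Y),\qquad|b|\le2h^{-6\eta}.
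\]

\smallskip\noindent\emph{Step 4: Occupation times.} Replace $b_t$ by zero when $t>\tau$ or $|b_t|>2h^{-6\eta}$. Then $\|b\|^2_{L^2(L)}\le4h^\eta\le1$ almost surely, for small $h$. The solution of the modified equation, started from $X_{u_0}$, agrees with $Y$ up to $\tau$ w.o.p. It is the image of $W_{u_0,u_0+\cdot}+\int b$ under the $\F_{u_0}$-measurable solution map of the equation with drift $\beta$. By \eqref{eq:nash} and Lemma \ref{lem:girsanov}, the time it spends in a given ball of radius $\rho$ is at most $h^{-\eta/2}\rho^2$ w.o.p., uniformly in the ball.

Take a union bound over $L$, over the radii $\rho=2^i\sqrt h\le8$ with $i\ge0$, and over the centers in $(h/d)^{1/2}\mathbb Z^d\cap B_{1/h}$. These centers suffice, because $|X^\tau|\le N+\sup_{[0,1]}|W|$. Radii larger than $1$ contribute at most $1$ to $\mathcal N$. Since $|X-Y|\le\sqrt h$, we conclude that $\mathcal N(\tau)\le Ch^{-\eta/2}<h^{-\eta}$. This proves that $\zeta=\infty$.

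Finally, $\dv(x/|x|^3)=4\pi\delta_0$ in $\R^3$. The assertion on the Coulomb force therefore follows from what we have just proved and Theorem \ref{thm:local}. \qed

\end{document}
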